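\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Weyl}{\operatorname{Weyl}}

\begin{document}
\title[Extremal maps for sharp Sobolev inequalities]
{Extremal maps for sharp Sobolev inequalities:\\
dimension three and the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $S_g$ and Laplacian $\Delta_g=-\mathrm{div}_g\nabla$. We set
$$q=\frac{2n}{n-2},\qquad c_n=\frac{n-2}{4(n-1)},\qquad K_n^2=\frac{4}{n(n-2)\omega_n^{2/n}},$$
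where $\omega_n$ is the volume of the unit sphere $S^n$. Given $p\ge1$, we write $(e_i)$ for the canonical basis of $\R^p$, and $H_{1,p}^2(M)$ for the space of maps $\cU=(u^1,\dots,u^p)$ with $\cU$ and $\nabla\cU$ in $L^2$. Its norm is $\Vert\cdot\Vert$, and $\Vert\cU\Vert_s^s=\sum_i\int_M\vert u^i\vert^sdv_g$. Let $A=(A_{ij})$ be a smooth field of positive definite symmetric $p\times p$ matrices on $M$. Hebey \cite{Heb} proved that, for some $\Lambda>0$,
\begin{equation}\label{Sharp}
\Vert\cU\Vert_q^2\le K_n^2\int_M\vert\nabla\cU\vert^2dv_g+\Lambda\int_MA(\cU,\cU)dv_g
\end{equation}
for all $\cU\in H_{1,p}^2(M)$, and that $K_n^2$ cannot be lowered. Let $\Lambda_0(g)$ be the least such $\Lambda$, let $h=K_n^{-2}\Lambda_0(g)A$, and define
$$Q(\cU)=\int_M\left(\vert\nabla\cU\vert^2+h(\cU,\cU)\right)dv_g,\qquad D(\cU)=Q(\cU)-K_n^{-2}\Vert\cU\Vert_q^2,$$
and $V_i=h_{ii}-c_nS_g$. The sharp and saturated inequality is $D\ge0$. A map is {\it normalized} if $\Vert\cU\Vert_q=1$, and {\it extremal} if $\cU\not\equiv0$ and $D(\cU)=0$. The set of normalized extremal maps is denoted by $\cH_0$. A sequence of normalized maps is {\it extremizing} if $D(\cU_\alpha)=o(\Vert\cU_\alpha\Vert_2^2)$. Such sequences exist because $\Lambda_0(g)$ is minimal.

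For $n\ge4$, the main theorem of \cite{Heb} says that $V_i\ge0$, and that $\cH_0$ is nonempty and compact provided that
\begin{equation}\label{Strict}
V_i(x)>0\quad\hbox{for all $i$ and all $x\in M$}.
\end{equation}
The proof relies on $L^2$-concentration, which fails when $n=3$. We address three questions. Is \eqref{Strict} still sufficient when $n=3$? What remains of compactness when some $V_i$ vanishes? Is $\cH_0$ always compact when $(M,g)$ is not conformally the round sphere?

The answers involve a second quantity $m_i(x)$. Let $g_x=\varphi_x^{4/(n-2)}g$, with $\varphi_x(x)=1$, be the conformal normal metric at $x$ (see Section \ref{S1}), and let $r=d_{g_x}(x,\cdot)$. Suppose first that $n=3$, or that $n\in\{4,5\}$ and $V_i(x)=0$. If $\cG$ solves the system $(\Delta_g+h)\cG=(n-2)\omega_{n-1}\delta_xe_i$, we shall see that its $i$th component satisfies
\begin{equation}\label{MassLow}
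\varphi_x^{-1}\cG^i=r^{2-n}+m_i(x)+o(1)\quad\hbox{as }r\to0,
\end{equation}
and this defines $m_i(x)$. If $n\ge6$ and $V_i(x)=0$, we define
\begin{equation}\label{MassHigh}
m_i(x)=\Delta_gV_i(x)+\frac{c_n}{6}\vert\Weyl_g(x)\vert^2+\frac{8(n-3)}{(n-2)(n-4)}\sum_{j\ne i}h_{ij}(x)^2.
\end{equation}
Finally, we let
$$\cC=\begin{cases}\{(i,x):m_i(x)=0\}&\hbox{if }n=3,\\ \{(i,x):V_i(x)=0\}&\hbox{if }n\ge4,\end{cases}
\qquad\cC_0=\{(i,x):V_i(x)=m_i(x)=0\}.$$

\begin{thm}\label{Main}
Let $n\ge3$ and $p\ge1$, and let $(M,g)$ and $A$ be as above.
\begin{itemize}
\item[(i)] If $n=3$, then $m_i\le0$ in $M$ for all $i$, and $V_i(x)\le0$ for all $(i,x)\in\cC$. If $n\ge4$, then $V_i\ge0$ in $M$ for all $i$, and $m_i(x)\le0$ for all $(i,x)\in\cC$.
\item[(ii)] All extremizing sequences are precompact in $H_{1,p}^2(M)$ if and only if $\cC=\emptyset$. In that case extremal maps exist.
\item[(iii)] If $\cC_0=\emptyset$, then $\cH_0$ is compact in $C^{2,\theta}$ for every $0<\theta<1$.
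\end{itemize}
In particular, \eqref{Strict} implies that $\cH_0$ is nonempty and compact in every dimension $n\ge3$.
\end{thm}

The third question has a negative answer, already for $p=1$. Thus the hypothesis in (iii) cannot be replaced by the exclusion of the round sphere.

\begin{thm}\label{Examples}
\begin{itemize}
\item[(i)] Let $n\ge3$, $p\ge1$, and $A=\mathrm{Id}$. There are real analytic metrics on $S^n$, arbitrarily $C^\infty$-close to the round metric and not conformally diffeomorphic to it, for which $\cH_0$ is unbounded in $L^\infty$.
\item[(ii)] Let $n\ge6$, $p\ge1$, and $A=\mathrm{Id}$. Every closed connected $n$-manifold has a smooth metric for which $\cH_0$ is unbounded in $L^\infty$.
\item[(iii)] Let $p=1$. There are a smooth metric on $S^3$ and a smooth function $A>0$ for which $V_1\ge0$ and $\cH_0=\emptyset$.
\end{itemize}
\end{thm}

For $p=1$, inequality \eqref{Sharp} is due to Hebey and Vaugon \cite{HV1}. Existence and compactness under \eqref{Strict}, for $p=1$ and $n\ge4$, are due to Djadli and Druet \cite{DD} and to Hebey and Vaugon \cite{HV2}. Barbosa and Montenegro \cite{BaMo} extended \cite{Heb} to general homogeneous potentials, for $n\ge5$ and under the same kind of strict inequality. Related blow-up analysis for systems is in Druet and Hebey \cite{DH}. Nobili and Parise \cite{NP} also assume $n\ge4$ and \eqref{Strict} in their study of stability, and they point out that concentration-compactness alone does not control extremizing sequences.

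In dimension three, the role of the mass in the scalar problem was established by Druet \cite{Dru1,Dru2}. On domains of $\R^3$, the sign of the potential at a zero of the mass was found by Frank, K\"onig and Kova\v{r}\'{\i}k \cite[Corollary 2.2]{FKK}. Our expansion \eqref{Exp3} is the counterpart of theirs for systems on manifolds. Like them, we work with energy estimates and the spectral gap of Bianchi and Egnell \cite{BE}, and use no pointwise blow-up estimates. For $p=1$ and $n\ge4$, the quantity $m_1$ is the one used by Robert and V\'etois \cite{RV} to construct blowing-up solutions of perturbed equations, and part (i) of Theorem \ref{Main} is a test function computation in the line of Aubin \cite{Aub} and Schoen \cite{Sch}. The last term in \eqref{MassHigh} has no scalar analogue. The proof of Theorem \ref{Examples} rests on classical symmetrization. The idea of placing perturbations in a sequence of shrinking balls is borrowed from the Yamabe problem, see Berti and Malchiodi \cite{BeMa} and Brendle \cite{Bre}.

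One consequence of Theorem \ref{Main} is that the two corollaries of \cite{Heb} hold in dimension three: extremal maps exist if $S_g\le0$, and also if $S_g$ and $A$ are constant. When $\cC\ne\emptyset$, both existence and nonexistence occur, and we give no criterion to separate them. We also leave open whether part (ii) of Theorem \ref{Examples} holds for $n\le5$.

\medskip Sections \ref{S1} and \ref{S2} derive Theorem \ref{Main} from a two-sided energy estimate, Lemma \ref{Key}. Section \ref{S3} contains applications, and Section \ref{S4} the proof of Theorem \ref{Examples}. Lemma \ref{Key} is proved in Section \ref{S5}.

\section{Proof of the first part of Theorem \ref{Main}}\label{S1}

We call a smooth field $h$ of symmetric matrices {\it admissible} if the corresponding functional $D$ is nonnegative. It need not be positive definite. For such a field $Q\ge c\Vert\cdot\Vert_2^2$ with $c>0$, so $Q^{1/2}$ is a norm equivalent to $\Vert\cdot\Vert$. Apart from the existence of extremizing sequences, everything in Sections \ref{S1}, \ref{S2} and \ref{S5} holds for every admissible $h$. We shall use this in Sections \ref{S3} and \ref{S4}.

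We fix conformal normal coordinates, see Lee and Parker \cite{LP}, and \cite[Section 3.2]{RV} for the form used here. There is a smooth positive function $(x,y)\mapsto\varphi_x(y)$ on $M\times M$, with $\varphi_x(x)=1$ and $\nabla\varphi_x(x)=0$, such that $g_x=\varphi_x^{4/(n-2)}g$ satisfies
\begin{equation}\label{CNC}
dv_{g_x}=\left(1+O(r^{n+2})\right)dy,\quad S_{g_x}=O(r^2),\quad\Delta_{g_x}S_{g_x}(x)=\frac16\vert\Weyl_g(x)\vert^2
\end{equation}
in $g_x$-normal coordinates $y$ at $x$, where $r=\vert y\vert$. Let $3\delta$ be less than the injectivity radius of every $g_x$. Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,\delta]$ and $\chi=0$ on $[2\delta,\infty)$. For $\mu>0$ we set
$$\eps=(n(n-2))^{\frac{n-2}{4}}\mu^{\frac{n-2}{2}},\quad\rho=(\mu^2+r^2)^{1/2},\quad U_\mu=\eps\rho^{2-n},\quad B=B_{x,\mu}=\chi(r)U_\mu.$$
In $\R^n$ we have $\Delta U_\mu=U_\mu^{q-1}$ and $\int U_\mu^q=K_n^{-n}$. The two scales of the problem are
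$$\ell=\int_MB^2dv_{g_x}\quad\hbox{and}\quad\sigma=\int_Mr^2B^2dv_{g_x}.$$
As $\mu\to0$, $\ell$ is comparable to $\mu$, $\mu^2\vert\ln\mu\vert$, $\mu^2$ for $n=3$, $n=4$, $n\ge5$ respectively. Similarly $\sigma$ is comparable to $\mu^{n-2}$, $\mu^4\vert\ln\mu\vert$, $\mu^4$ for $n\le5$, $n=6$, $n\ge7$. In particular $\sigma=o(\ell)$ when $n\ge4$. Our test map $\cW=\cW_{i,x,\mu}$ is the solution of the linear system
$$(\Delta_g+h)\cW=(\varphi_xB)^{q-1}e_i.$$

\begin{lem}\label{Key}
Let $h$ be admissible. There are numbers $F=F_{i,x,\mu}$ and $E=E_{i,x,\mu}\ge0$ with the following properties, where all asymptotics are along sequences $x=x_\alpha\to x_0$ and $\mu=\mu_\alpha\to0$.

\smallskip{\rm(a)} $D(\cW)=F+O(E)$, $\Vert\cW-\varphi_xBe_i\Vert^2=O(\sigma)$, and $\Vert\cW\Vert_2^2$ is comparable to $\ell$.

\smallskip{\rm(b)} Let $(\cU_\alpha)$ be a sequence of normalized maps, with $D(\cU_\alpha)\to0$ and with no convergent subsequence in $H_{1,p}^2(M)$. Along a subsequence there are an index $i$, parameters $x_\alpha\to x_0$, $\mu_\alpha\to0$, $t_\alpha\to\pm K_n^{1-n/2}$, and constants $c,C>0$, such that $w_\alpha=t_\alpha\cU_\alpha-\cW$ tends to $0$ in $H_{1,p}^2(M)$ and
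\begin{equation}\label{Lower}
D(t_\alpha\cU_\alpha)\ge F-CE+c\Vert w_\alpha\Vert^2.
\end{equation}

{\rm(c)} If $n=3$, then $m_i$ is continuous in $M$, and
\begin{equation}\label{Exp3}
F=-4\sqrt3\pi\mu\left(m_i(x)+\frac\pi2V_i(x)\mu+o(\mu)\right),\quad E=O\left(m_i(x)^2\mu^2+\mu^3\right).
\end{equation}
If $n\ge4$, then
\begin{equation}\label{Exp4}
F=V_i(x)\ell+O(\sigma),\quad E=O(\sigma).
\end{equation}
If $n\ge4$, $V_i(x_0)=0$, and $\nabla V_i(x_0)=0$, then there is $\kappa=\kappa(x_0)>0$ such that
\begin{equation}\label{Exp4bis}
F=V_i(x)\ell-\left(\kappa m_i(x_0)+o(1)\right)\sigma,\quad E=o(\sigma).
\end{equation}
\end{lem}

Note that the coefficient of $\ell$ in \eqref{Exp4bis} is exactly $V_i(x)$, taken at the moving point $x$. For this reason we shall need no information on the rate at which $x_\alpha$ tends to $x_0$.

We assume the lemma for now and prove part (i) of Theorem \ref{Main}. Keep $x=x_0$ fixed and let $\mu\to0$. By (a), $F+O(E)\ge0$. If $n=3$, the term of order $\mu$ in \eqref{Exp3} gives $m_i(x_0)\le0$. When $m_i(x_0)=0$, the term of order $\mu^2$ gives $V_i(x_0)\le0$. If $n\ge4$, then \eqref{Exp4} gives $V_i(x_0)\ge0$. A zero $x_0$ of $V_i$ is therefore a critical point, and \eqref{Exp4bis} gives $m_i(x_0)\le0$. This proves (i).

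\section{Proof of the second part of Theorem \ref{Main}}\label{S2}

We now prove (ii) and (iii). Let $(\cU_\alpha)$ be an extremizing sequence with no convergent subsequence, and apply Lemma \ref{Key}(b). Since $\Vert\cU_\alpha\Vert_2^2=O(\ell+\Vert w_\alpha\Vert^2)$, inequality \eqref{Lower} gives $F-CE\le o(\ell)$. By \eqref{Exp3} and \eqref{Exp4}, this means that $m_i(x_0)\ge0$ if $n=3$, and that $V_i(x_0)\le0$ if $n\ge4$. In view of (i), we have along the subsequence
\begin{equation}\label{Conc}
(i,x_0)\in\cC\quad\hbox{and}\quad\cU_\alpha\to0\ \hbox{ in }L^q_{loc}(M\setminus\{x_0\}).
\end{equation}
Hence, if $\cC=\emptyset$, every extremizing sequence is precompact, and its limit points belong to $\cH_0$. Conversely, let $(i,x_0)\in\cC$. By (a) and (c), $D(\cW_{i,x_0,\mu})=o(\ell)$. Once normalized, these maps form an extremizing sequence which tends weakly to $0$. This proves (ii).

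Next, suppose that a sequence $(\cU_\alpha)$ in $\cH_0$ has no convergent subsequence in $H_{1,p}^2(M)$. It is extremizing, so \eqref{Conc} holds, and now \eqref{Lower} gives $F-CE\le0$. When $n\ge4$, we have $V_i(x_\alpha)\ge0$, and so \eqref{Exp4bis} implies $m_i(x_0)\ge0$. When $n=3$, we have $m_i(x_\alpha)\le0$, and \eqref{Exp3} implies
$$(1+o(1))\vert m_i(x_\alpha)\vert\le\frac\pi2\left(V_i(x_0)+o(1)\right)\mu_\alpha,$$
so that $V_i(x_0)\ge0$. In both cases (i) shows that $(i,x_0)\in\cC_0$. Thus $\cH_0$ is compact in $H_{1,p}^2(M)$ when $\cC_0=\emptyset$.

The passage to $C^{2,\theta}$ is standard. The elements of $\cH_0$ solve
$$\Delta_gu^j+\sum_kh_{jk}u^k=K_n^{-2}\vert u^j\vert^{q-2}u^j.$$
By Kato's inequality, $v=\sum_j\vert u^j\vert$ satisfies $\Delta_gv\le C(1+v^{q-2})v$ weakly. The functions $v^{q-2}$ range in a compact subset of $L^{n/2}$, so the iteration of Brezis and Kato \cite{BK} bounds $v$ in every $L^s$, $s<\infty$. The $L^s$ and Schauder estimates then bound $\cH_0$ in $C^{2,\theta}$ for every $\theta<1$. This proves (iii).

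Finally, \eqref{Strict} implies $\cC=\emptyset$. This is the definition of $\cC$ if $n\ge4$, and it follows from (i) if $n=3$. Theorem \ref{Main} is thereby reduced to Lemma \ref{Key}.

\section{Applications of Theorem \ref{Main}}\label{S3}

Let $n\ge3$. If $S_g\le0$, then \eqref{Strict} holds because $h_{ii}>0$. So $\cH_0$ is nonempty and compact.

If $S_g$ and $A$ are constant, then so are the $V_i$. By \cite{Aub,Sch} there is a function $u>0$ such that
$$\int_M\left(\vert\nabla u\vert^2+c_nS_gu^2\right)dv_g\le K_n^{-2}\Vert u\Vert_q^2,$$
with strict inequality unless $(M,g)$ is conformally the round sphere. It follows that $0\le D(ue_i)\le V_i\Vert u\Vert_2^2$. Either all the $V_i$ are positive, or $ue_i$ is extremal for some $i$. So extremal maps exist, and $\cH_0$ is compact if $(M,g)$ is not conformally the round sphere.

\medskip Part (i) also yields a criterion in which the unknown $\Lambda_0(g)$ does not appear. Let $n\ge6$, and suppose that $\Lambda_*=c_nK_n^2\max_{i,x}S_g(x)/A_{ii}(x)$ is positive. Suppose also that the right hand side of \eqref{MassHigh}, computed with $K_n^{-2}\Lambda_*A$ in place of $h$, is positive at some maximizing pair $(i,x)$. Then (i) forces $\Lambda_0(g)>\Lambda_*$, so $\cH_0$ is nonempty and compact. This applies, for instance, if the Laplacian of $S_g/A_{ii}$ vanishes at $x$ and $A_{ij}(x)\ne0$ for some $j\ne i$.

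\medskip Our last application shows that (iii) covers cases where \eqref{Strict} fails and $\cH_0\ne\emptyset$. We take $p=1$ and begin with two remarks, which will serve again in Section \ref{S4}.

\smallskip(R1) {\it Suppose that $\Vert u\Vert_q\le K_n\Vert\nabla u\Vert_2$ for all $u$ supported in an open set $\Omega$, and let $\Omega'\Subset\Omega$. Then some admissible function $h_0$ vanishes on $\Omega'$.} Indeed, choose smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$, with $\eta_1$ supported in $\Omega$, and with $\eta_1=1$ on $\Omega'$. Then $\Vert u\Vert_q^2\le\Vert\eta_1u\Vert_q^2+\Vert\eta_2u\Vert_q^2$. We apply the hypothesis to $\eta_1u$ and \eqref{Sharp} to $\eta_2u$, and find that $h_0=\vert\nabla\eta_1\vert^2+\vert\nabla\eta_2\vert^2+C\eta_2^2$ is admissible for large $C$.

\smallskip(R2) {\it Suppose that $h$ is admissible and has a normalized extremal function $u$.} We may take $u$ positive and smooth. For $\tilde g=u^{4/(n-2)}g$, the equation of $u$ gives
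$$D(uv)=\int_M\left(\vert\nabla v\vert_{\tilde g}^2+K_n^{-2}v^2\right)dv_{\tilde g}-K_n^{-2}\Vert v\Vert_{L^q(\tilde g)}^2.$$
So for $A=1$ we have $\Lambda_0(\tilde g)=1$, and the extremal functions for $\tilde g$ are those of $(g,h)$ divided by $u$.

\smallskip Now let $n\ge6$, and let $g$ be flat near a point $x_0$, with $\Weyl_g\not\equiv0$. Let $f$ be smooth, equal to $d_g(x_0,\cdot)^2$ near $x_0$, and positive away from $x_0$. By (R1), $c_nS_g+sf$ is admissible for large $s$. By (i), the least admissible value $s_0$ is positive. For $h=c_nS_g+s_0f$ we have $\cC=\{(1,x_0)\}$ and $m_1(x_0)=-2ns_0<0$. By minimality of $s_0$, there are normalized $u_\alpha$ with $D(u_\alpha)=o(\int_Mfu_\alpha^2dv_g)$. If they had no convergent subsequence, then \eqref{Conc}, \eqref{Lower} and \eqref{Exp4bis} would give
$$D(u_\alpha)\ge c\left(f(x_\alpha)\ell+\sigma+\Vert w_\alpha\Vert^2\right)\ge c'\int_Mfu_\alpha^2dv_g,$$
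where the second inequality uses Lemma \ref{Key}(a) and $f\le C(f(x_\alpha)+r^2)$. This is a contradiction, so an extremal function exists. The conformal change in (R2) multiplies $V_1$ and $m_1$ by positive factors. It therefore gives a metric for which, with $A=1$, we have $\cC\ne\emptyset$, $\cC_0=\emptyset$, and $\cH_0\ne\emptyset$.

\section{Proof of Theorem \ref{Examples}}\label{S4}

We write the round sphere minus its poles, or the Euclidean space, as $\Sigma\times I$ with the metric $g_0=dt^2+k(t)^2\gamma$. In the first case $(\Sigma,\gamma)$ is the unit sphere $S^{n-1}$, $I=(0,\pi)$, and $k=\sin$. In the second case $\Sigma=\R^{n-1}$, $I=\R$, and $k=1$. Let $X=(X_t)$ be a smooth family of divergence free vector fields on $\Sigma$, with compact support in $\R^n$ in the second case. We define a metric $g_X$ by
$$\vert\nabla u\vert_{g_X}^2=(\partial_tu+Xu)^2+k^{-2}\vert\nabla_\gamma u\vert^2.$$
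It has the same volume element as $g_0$. In coordinates carried by the flow $\Psi_t$ of $X$, it reads $dt^2+k^2\Psi_t^*\gamma$. The slices $\Sigma\times\{t\}$ thus have the same intrinsic curvature and the same mean curvature as for $g_0$. The trace free part of their second fundamental form has norm $\frac12\vert{\mathcal L}_X\gamma\vert_\gamma$. The Gauss and Riccati equations give
\begin{equation}\label{ScalTwist}
S_{g_X}=S_{g_0}-\frac14\vert{\mathcal L}_X\gamma\vert_\gamma^2.
\end{equation}

\begin{lem}\label{Twist}
Let $u$ be smooth on $\Sigma\times I$. Assume that $u$ has compact support or, in the Euclidean case, that $u\to0$ and $\nabla u=O(\vert y\vert^{1-n})$ at infinity. Let $u^*(\cdot,t)$ be the symmetric decreasing rearrangement of $\vert u(\cdot,t)\vert$ about a fixed point of $\Sigma$. Then $u^*$ has the same $L^s$-norms as $u$, and
$$\int\vert\nabla u^*\vert_{g_0}^2dv_{g_0}\le\int\vert\nabla u\vert_{g_X}^2dv_{g_X}.$$
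Consequently the sharp Sobolev inequality of $g_0$ holds for $g_X$, with the same constants.
\end{lem}

\begin{proof}
Rearrangement on $\Sigma$ preserves $L^s$-norms, and it increases neither the Dirichlet integral nor $L^2$-distances, see \cite{Bae}. The tangential derivatives are therefore under control. Let $\Psi_{t,s}$ be the flow of $X$ from time $t$ to time $s>t$. It preserves volume, so $u(\Psi_{t,s}(\cdot),s)$ and $u(\cdot,s)$ have the same rearrangement. Hence, with norms in $L^2(\Sigma)$,
$$\Vert u^*(\cdot,s)-u^*(\cdot,t)\Vert_2\le\Vert u(\Psi_{t,s}(\cdot),s)-u(\cdot,t)\Vert_2\le\int_t^s\Vert(\partial_tu+Xu)(\cdot,\tau)\Vert_2d\tau.$$
It follows that $\Vert\partial_tu^*\Vert_2\le\Vert\partial_tu+Xu\Vert_2$ on almost every slice.
\end{proof}

\begin{proof}[Proof of part (i)]
The scalar inequality implies the vector inequality with $A=\mathrm{Id}$, since $\Vert\cU\Vert_q^2\le\sum_i\Vert u^i\Vert_q^2$. If $u$ is an extremal function, then $ue_1$ is an extremal map. So it suffices to treat $p=1$, here and in part (ii).

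On $S^n\subset\R^{n+1}$ let $z=x_{n+1}=\cos t$ and $Y=x_3(x_1\partial_2-x_2\partial_1)$. For $a\ne0$, define
$$g(v,v)=\vert v+a\,dz(v)Y\vert^2.$$
Since $dz(Y)=0$, this is a real analytic Riemannian metric on all of $S^n$. It tends to the round metric as $a\to0$. Away from the poles it equals $g_X$, where
$$X_t(\vartheta)=a(\sin t)^2\,\vartheta_3(\vartheta_1\partial_2-\vartheta_2\partial_1),\qquad\vartheta\in S^{n-1}.$$
This field is divergence free, because $\vartheta_3$ is invariant under the rotation $\vartheta_1\partial_2-\vartheta_2\partial_1$. Points have zero capacity, so Lemma \ref{Twist} and the sharp inequality on the round sphere \cite{Aub} give
$$\Vert u\Vert_q^2\le K_n^2\int_{S^n}\vert\nabla u\vert_g^2dv_g+\omega_n^{-2/n}\int_{S^n}u^2dv_g$$
for all $u$. If $u$ depends on $z$ only, each term is the same as for the round metric. Equality therefore holds for $u=(b-z)^{1-n/2}$, $b>1$. Thus $\Lambda_0(g)=\omega_n^{-2/n}$, and letting $b\to1$ shows that $\cH_0$ is unbounded.

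The field $X_t$ is not a Killing field. By \eqref{ScalTwist}, $\int S_gdv_g<n(n-1)\omega_n$, while the volume is $\omega_n$. The Yamabe constant of $g$ is thus smaller than that of the round sphere, and the two metrics are not conformally diffeomorphic.
\end{proof}

\begin{proof}[Proof of part (ii)]
Start with a metric on $M$ which is Euclidean in a chart $\{\vert y\vert<3\}$, where $y=(y_1,\dots,y_{n-1},t)$. Choose balls $\Omega_j$, $j\ge1$, with centers $z_j\to0$ on the $t$-axis, whose closed doubles are disjoint and contained in $\{\vert y\vert<1\}$. Choose smooth functions $\eta_j,\xi_j,\zeta_j$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\eta_j$ is supported in the double of $\Omega_j$, and $\eta_j=1$ near $\overline\Omega_j$;
\item $\xi_j$ and $\zeta_j$ are supported in a closed ball $N_j\subset\Omega_j$, with $\xi_j=1$ and $\zeta_j=0$ near $z_j$;
\item $\zeta_j\not\equiv0$ and $\Vert\zeta_j\Vert_{C^j}\le2^{-j}$.
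\end{itemize}
Let $0<a_j\le1$ be so small that $a_j(\Vert\eta_j\Vert_{C^j}+\Vert\xi_j\Vert_{C^j})\le2^{-j}$. One more smallness condition is added below. Set
$$\Xi=y_1y_2\sum_ja_j\eta_j,\qquad X=(\partial_2\Xi)\partial_1-(\partial_1\Xi)\partial_2,\qquad f_j=\zeta_j-2c_na_j^2\xi_j.$$
Let $g$ be equal to $g_X$ in the chart, and to the initial metric elsewhere. Near $\overline\Omega_j$ we have $X=a_j(y_1\partial_1-y_2\partial_2)$, and $g$ is isometric there to
$$dt^2+e^{2a_jt}dy_1^2+e^{-2a_jt}dy_2^2+dy_3^2+\dots+dy_{n-1}^2.$$
Its scalar curvature is $-2a_j^2$. Its Weyl tensor vanishes nowhere, since the sectional curvatures satisfy $K_{12}+K_{34}-K_{13}-K_{24}=a_j^2$.

By the Harnack inequality, there is $C_j$, independent of $a_j\in(0,1]$, such that $\sup_{N_j}u\le C_j\inf_{N_j}u$ whenever
\begin{equation}\label{Harnack}
u>0\quad\hbox{and}\quad\vert\Delta_gu\vert\le\left(2+K_n^{-2}j^{q-2}\right)u\quad\hbox{in }\Omega_j.
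\end{equation}
We require that $2c_na_j^2C_j^2\int\xi_jdy<\int\zeta_jdy$. Then \eqref{Harnack} implies $\int_Mf_ju^2dv_g>0$.

By Lemma \ref{Twist} and (R1), there is an admissible $h_0$ which vanishes on $\{\vert y\vert<1\}$. Consider the set of sequences $(\tau_j)$ in $[0,1]$ for which the smooth function $h=h_0+\sum_j\tau_jf_j$ is admissible. It contains $0$ and is compact in the product topology. Choose $(\tau_j)$ in this set so as to maximize $\sum_j2^{-j}\tau_j$. On $\overline\Omega_j$,
$$V_1=2c_na_j^2(1-\tau_j\xi_j)+\tau_j\zeta_j.$$
If $\tau_j=1$, then $V_1$ vanishes near $z_j$ and $m_1(z_j)>0$, contrary to Theorem \ref{Main}(i). Hence $\tau_j<1$, and $V_1>0$ on $\overline\Omega_j$.

Fix $j$. For small $s>0$, the function $h+sf_j$ is not admissible, by maximality. The infimum $\lambda_s$ of its quadratic form over normalized functions then lies in $(0,K_n^{-2})$. By Aubin \cite{Aub}, this infimum is attained by a smooth $u_s>0$, and
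$$\Delta_gu_s+(h+sf_j)u_s=\lambda_su_s^{q-1},\qquad 0\le D(u_s)<-s\int_Mf_ju_s^2dv_g.$$
In particular $u_s$ does not satisfy \eqref{Harnack}, so $\sup_{\Omega_j}u_s>j$. Moreover $(u_s)$ is extremizing as $s\to0$.

Suppose that a sequence of these functions has no convergent subsequence. Then \eqref{Conc} holds with $x_0\notin\overline\Omega_j$, so $u_s^{q-2}\to0$ in $L^{n/2}$ near $\overline\Omega_j$. The local form of the Brezis--Kato iteration gives $u_s\to0$ uniformly on $\Omega_j$, which is false. So a subsequence converges in $H_{1,1}^2(M)$, and then uniformly, as in Section \ref{S2}. The limit is a normalized extremal function of $(g,h)$ whose maximum is at least $j$. Since $j$ is arbitrary, (R2) completes the proof.
\end{proof}

\begin{proof}[Proof of part (iii)]
In $\R^3$, with $y=(y',t)$, take $X$ as in Lemma \ref{Twist} and equal to $y_1\partial_1-y_2\partial_2$ near $0$. Let $\phi=(1+\vert y\vert^2)^{-1/2}$. Then $g=\phi^4g_X$ and $h=\phi^{-5}\Delta_{g_X}\phi$ extend smoothly to $S^3$, and
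$$Q(v)=\int_{\R^3}\vert\nabla(\phi v)\vert_{g_X}^2dy.$$
By Lemma \ref{Twist}, $h$ is admissible. After multiplying $\phi$ by a positive first eigenfunction of $\Delta_g+h$, we may assume that $h>0$. Let $A=K_3^2h$. As $\mu\to+\infty$, the functions $v=U_\mu/\phi$ satisfy $D(v)=O(\mu^{-5})$ and $\Vert v\Vert_2^2\ge c\mu^{-1}$. Hence $\Lambda_0(g)=1$. By \eqref{ScalTwist}, $V_1=-\frac18\phi^{-4}S_{g_X}\ge0$.

Suppose that $v$ is extremal. We may take it positive and smooth, and we set $u=\phi v$. Then $u^*$ is extremal for the Euclidean inequality, so it is a multiple of a translate of some $U_\mu$. Moreover, both inequalities in the proof of Lemma \ref{Twist} are equalities on almost every slice. On each slice $u^*$ has a single critical point. By Brothers and Ziemer \cite{BZ}, equality of the Dirichlet integrals then forces
$$u(y',t)=u^*(y'-b(t),t)$$
for almost every $t$, and so for every $t$ by continuity. The curve $b$ is smooth, since $b(t)$ is a nondegenerate maximum of $u(\cdot,t)$. Now
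$$\partial_tu+Xu=\partial_tu^*+(X-\dot b)\cdot\nabla_{y'}u^*,$$
where the derivatives of $u^*$ are taken at $(y'-b(t),t)$. The two terms on the right are orthogonal in $L^2(\R^2)$. Indeed, $\partial_tu^*\nabla_{y'}u^*$ is integrable and is the gradient of a radial function, and $X$ is divergence free with compact support. The second term must therefore vanish, that is, $(X-\dot b)\cdot(y'-b)\equiv0$. For $t=0$ and small $y'$, this expression is a polynomial with quadratic part $y_1^2-y_2^2$. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{Key}}\label{S5}

We work in the metric $g_x$, and divide all maps by $\varphi_x$. This preserves $L^q$-norms, changes the other norms by bounded factors, and replaces $\Delta_g+h$ by
$$L_x=\Delta_{g_x}+h^x,\qquad h^x=\varphi_x^{2-q}(h-c_nS_g\mathrm{Id})+c_nS_{g_x}\mathrm{Id}.$$
The operators $L_x$ are uniformly coercive and depend continuously on $x$. We keep the notation $Q$ and $D$. Integrals over $M$ and the pairing $\langle\cdot,\cdot\rangle$ refer to $dv_{g_x}$, and $\Vert\cdot\Vert_*$ is the norm dual to $\Vert\cdot\Vert$. Normal coordinates are taken with respect to a smooth orthonormal frame near $x_0$. By \eqref{CNC}, $h^x_{ij}(x)=h_{ij}(x)$ for $j\ne i$, and
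\begin{equation}\label{Taylor}
h^x_{ii}=V_i(x)+\nabla V_i(x)\cdot y+P_x,\qquad\vert P_x\vert\le Cr^2.
\end{equation}

Let $\Gamma=\chi(r)r^{2-n}$, and define $\Theta$ and $\Theta^0$ by
$$\Delta_{g_x}B=B^{q-1}+\Theta,\qquad\Delta_{g_x}\Gamma=(n-2)\omega_{n-1}\delta_x+\Theta^0.$$
On radial functions, $\Delta_{g_x}$ differs from the Euclidean Laplacian by $O(r^{n+1})\partial_r$. Also, $\vert\partial_r(\rho^{2-n}-r^{2-n})\vert\le C\mu^2r^{-1-n}$. Together with \eqref{CNC}, this gives
\begin{equation}\label{Theta}
\Theta^0=O(1),\qquad\eps^{-1}\Theta=\Theta^0+O(\mu^2),\qquad\int_MB^q=K_n^{-n}+O(\mu^n).
\end{equation}
We set
$$R=Bh^xe_i+\Theta e_i,\qquad\psi=-L_x^{-1}R,\qquad W=Be_i+\psi.$$
Then $L_xW=B^{q-1}e_i$, so that $W=\varphi_x^{-1}\cW$. The numbers in the lemma are
$$F=-\int_MB^{q-1}\psi^i,\qquad E=\int_MB^{q-2}(\psi^i)^2+\Vert\psi\Vert_q^q+\mu^n.$$
Since $L_x$ is symmetric,
\begin{equation}\label{Fdual}
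F=\langle R,W\rangle=\int_Mh^x_{ii}B^2+\int_M\Theta B+\langle R,\psi\rangle.
\end{equation}

When $n\le5$, we also set $R^0=\Gamma h^xe_i+\Theta^0e_i$. This map belongs to $L^{2n/(n+2)}$, so $\beta=-L_x^{-1}R^0$ belongs to $H_{1,p}^2(M)$. We have $\varphi_x^{-1}\cG=\Gamma e_i+\beta$. Thus \eqref{MassLow} holds, with $m_i(x)=\beta^i(x)$, whenever $\beta^i$ is continuous.

We shall use the following inequality, which follows from homogeneity and $q>2$. For each $\eta>0$ there is $C_\eta$ such that, for $a\ge0$ and $b\in\R$,
\begin{equation}\label{Elem}
\left\vert\vert a+b\vert^q-a^q-qa^{q-1}b-\tfrac{q(q-1)}2a^{q-2}b^2\right\vert\le\eta a^{q-2}b^2+C_\eta\vert b\vert^q.
\end{equation}

\begin{Step}\label{St1}
We have $\Vert R\Vert_*^2+\Vert\psi\Vert^2+E=O(\sigma)$ and $D(W)=F+O(E)$. If $n\ge4$, then \eqref{Exp4} holds and $\Vert W\Vert_2^2$ is comparable to $\ell$.
\end{Step}

\begin{proof}[Proof of Step \ref{St1}]
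Hardy's inequality gives
\begin{equation}\label{Hardy}
\Vert f\Vert_*\le C\Vert rf\Vert_2.
\end{equation}
Since $\vert R\vert\le C(B+\eps)$ and $\eps^2=O(\sigma)$, the first assertion follows. Next, $Q(W)=\int_MB^q-F$, while \eqref{Elem} gives $\Vert W\Vert_q^q=\int_MB^q-qF+O(E)$. By the Cauchy--Schwarz inequality, $F^2=O(E)$. Hence $K_n^{-2}\Vert W\Vert_q^2=K_n^{-n}-2F+O(E)$, and $D(W)=F+O(E)$.

In \eqref{Fdual}, the last two terms are $O(\eps^2)$ and $O(\sigma)$. By oddness and \eqref{CNC}, the linear term in \eqref{Taylor} contributes $O(\vert\nabla V_i(x)\vert\sigma)$ to the first term. This proves \eqref{Exp4}. The estimate for $\Vert W\Vert_2$ follows from $\sigma=o(\ell)$.
\end{proof}

For a function $f$ on $M$, let $T_{x,\mu}f(y)=\mu^{(n-2)/2}f(\exp_x^{g_x}(\mu y))$ for $\vert y\vert\le2\delta/\mu$, and let $T_{x,\mu}f(y)=0$ otherwise. Let $Z_0=U_1$, $Z_k=\partial_kU_1$ for $1\le k\le n$, and $Z_{n+1}=\frac{n-2}2U_1+y\cdot\nabla U_1$.

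\begin{Step}\label{St2}
Let $(\cU_\alpha)$ be as in {\rm(b)}. Along a subsequence there are $i$, $x=x_\alpha\to x_0$, $\mu=\mu_\alpha\to0$, and $t=t_\alpha\to\pm K_n^{1-n/2}$, such that $v=t\varphi_x^{-1}\cU_\alpha-Be_i$ tends to $0$ in $H_{1,p}^2(M)$, and
\begin{equation}\label{Orth}
\int_{\R^n}(T_{x,\mu}B)^{q-2}Z_k\,T_{x,\mu}v^i\,dy=0\quad\hbox{for }0\le k\le n+1.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{St2}]
We argue at first in the metric $g$. We may assume that $\cU_\alpha\to\cU$ weakly and almost everywhere. Let $a=\Vert\cU\Vert_q^q$. By admissibility and the Brezis--Lieb lemma,
$$K_n^{-2}=Q(\cU)+Q(\cU_\alpha-\cU)+o(1)\ge K_n^{-2}\left(a^{2/q}+(1-a)^{2/q}\right)+o(1).$$
So $a\in\{0,1\}$. If $a=1$ the convergence is strong, hence $a=0$, and $\cU_\alpha\to0$ in $L^2$. Applying $D\ge0$ to each $u_\alpha^je_j$, we get
$$\sum_j\Vert u_\alpha^j\Vert_q^2\le K_n^2\sum_j\Vert\nabla u_\alpha^j\Vert_2^2+o(1)=1+o(1),\qquad\sum_j\Vert u_\alpha^j\Vert_q^q=1.$$
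Along a subsequence, one component therefore satisfies $\Vert u_\alpha^i\Vert_q\to1$ and $\Vert\nabla u_\alpha^i\Vert_2\to K_n^{-1}$, and the others tend strongly to $0$.

We use two results of Lions \cite{Lio}. By the concentration-compactness lemma, $\vert u_\alpha^i\vert^q$ and $\vert\nabla u_\alpha^i\vert^2$ concentrate at a single point $x_0$. Cut off and read in normal coordinates at $x_0$, the $u_\alpha^i$ then form a minimizing sequence for the Euclidean Sobolev quotient. Such sequences are precompact modulo translations and dilations. So there are $\bar x_\alpha\to x_0$, $\bar\mu_\alpha\to0$, and $\bar t=\pm K_n^{1-n/2}$, such that $\Vert\bar tu_\alpha^i-B_{\bar x_\alpha,\bar\mu_\alpha}\Vert\to0$.

Now take $t=\tau\bar t$, $x=\exp_{\bar x_\alpha}(\bar\mu_\alpha\xi)$, and $\mu=s\bar\mu_\alpha$. The integrals in \eqref{Orth} are continuous in $(\tau,\xi,s)$. They converge, uniformly near $(1,0,1)$, to
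$$\int_{\R^n}U_1^{q-2}Z_k\left(\tau s^{\frac{n-2}2}U_1(\xi+sy)-U_1(y)\right)dy.$$
This limit map vanishes at $(1,0,1)$. Its differential there is the Gram matrix of the $Z_k$ in $L^2(U_1^{q-2}dy)$, which is invertible. By Brouwer degree, \eqref{Orth} has solutions $(\tau_\alpha,\xi_\alpha,s_\alpha)\to(1,0,1)$.
\end{proof}

\begin{Step}\label{St3}
With the parameters of Step \ref{St2}, inequality \eqref{Lower} holds along a subsequence.
\end{Step}

\begin{proof}[Proof of Step \ref{St3}]
Let $w=v-\psi$. Then $t\varphi_x^{-1}\cU_\alpha=W+w$ and $\Vert w\Vert\to0$. We have
$$Q(W+w)=\int_MB^q-F+2\int_MB^{q-1}w^i+Q(w).$$
By concavity, $K_n^{-2}s^{2/q}\le K_n^{-n}+\frac2q(s-K_n^{-n})$ for $s\ge0$. We take $s=\Vert Be_i+v\Vert_q^q$ and use \eqref{Elem}. The terms linear in $w$ cancel, and
\begin{equation}\label{Second}
D(W+w)\ge F+Q(w)-(q-1+\eta)\int_MB^{q-2}(v^i)^2-C_\eta\Vert v\Vert_q^q-C\mu^n.
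\end{equation}
If $Q(w)=O(E)$, the last three terms are $O(E)$, and \eqref{Lower} follows.

Otherwise we may assume that $E=o(Q(w))$. Let $\hat w=Q(w)^{-1/2}w$. Along a subsequence, $\hat w$ has a weak limit $\hat w_0$. Also, $T_{x,\mu}\hat w^i$ converges weakly in $L^q$, and strongly in $L^2_{loc}$, to some $z$ with $\nabla z\in L^2(\R^n)$. We have
$$1=Q(\hat w_0)+\Vert\nabla(\hat w-\hat w_0)\Vert_2^2+o(1),$$
and the rescalings of $\hat w_0$ tend weakly to $0$. Hence $\int\vert\nabla z\vert^2\le1$.

Since $E=o(Q(w))$, the contribution of $\psi$ to $v=w+\psi$ is negligible in \eqref{Orth} and in \eqref{Second}. Controlling the tails by H\"older's inequality, we obtain $\Vert v\Vert_q^q=o(Q(w))$ and
$$\int_{\R^n}U_1^{q-2}Z_kz=0\ \hbox{ for all }k,\qquad\int_MB^{q-2}(v^i)^2=Q(w)\left(\int_{\R^n}U_1^{q-2}z^2+o(1)\right).$$
By \cite{BE}, these orthogonality relations imply $\int\vert\nabla z\vert^2\ge\lambda\int U_1^{q-2}z^2$, where $\lambda>q-1$ depends only on $n$. Choosing $\eta<\lambda-(q-1)$ in \eqref{Second} gives \eqref{Lower}.
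\end{proof}

Part (b) is now proved. It remains to expand $F$ to second order.

\begin{Step}\label{St4}
Let $n=3$. Then $m_i$ is well defined and continuous, \eqref{Exp3} holds, and $\Vert W\Vert_2^2$ is comparable to $\ell$.
\end{Step}

\begin{proof}[Proof of Step \ref{St4}]
The map $x\mapsto R^0$ is continuous into $L^2$. The operators $L_x^{-1}:L^2\to C^0$ are bounded and depend continuously on $x$. So $\beta$ is continuous, and so is $x\mapsto m_i(x)=\beta^i(x)$.

Write $m=m_i(x)$ and $V=V_i(x)$. Near $x$ we have $\Delta_{g_x}\beta^i=-V/r+O(1)$ and $\Delta_{g_x}r=-2/r+O(1)$. Hence $\beta^i-\frac12Vr$ is locally bounded in $C^{1,1/2}$, uniformly in $x$. For some bounded vector $\xi_x$,
$$\beta^i=m+\tfrac12Vr+\xi_x\cdot y+O(r^{3/2}).$$
From $U_\mu^5=3\eps\mu^2\rho^{-5}$ we get $\int B^5=4\pi\eps(1+O(\mu^2))$, $\int rB^5=8\pi\eps\mu(1+O(\mu))$, and $\int r^{3/2}B^5=O(\eps\mu^{3/2})$. The odd term contributes $O(\eps\mu^2)$, by \eqref{CNC}. Therefore
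\begin{equation}\label{ThreeA}
\langle\eps R^0,W\rangle=-\eps\int_MB^5\beta^i=-4\pi\eps^2\left(m+V\mu+o(\mu)\right).
\end{equation}

By \eqref{Theta}, the map $R'=\eps^{-1}R-R^0$ equals $\chi(\rho^{-1}-r^{-1})h^xe_i+O(\mu^2)$. Since $0\le r^{-1}-\rho^{-1}\le\min(r^{-1},\mu^2r^{-3})$, we have $\Vert R'\Vert_1=O(\mu^2\vert\ln\mu\vert)$ and $\Vert R'\Vert_2=O(\mu^{1/2})$. In particular,
\begin{equation}\label{ThreeB}
\Vert\eps^{-1}\psi-\beta\Vert_\infty=O(\mu^{1/2}).
\end{equation}
Thus $\langle R',\psi\rangle=o(\eps\mu)$. Since $h^x_{ii}=V+O(r)$, it follows that
\begin{align*}
\langle\eps R',W\rangle&=4\pi\eps^2\mu V\int_0^\infty\left(\frac{s^2}{1+s^2}-\frac{s}{\sqrt{1+s^2}}\right)ds+o(\eps^2\mu)\\
&=4\pi\eps^2\mu\left(1-\frac\pi2\right)V+o(\eps^2\mu).
\end{align*}
We add this to \eqref{ThreeA}. By \eqref{Fdual} and $\eps^2=\sqrt3\mu$, we obtain the expansion of $F$ in \eqref{Exp3}.

By \eqref{ThreeB}, $\vert\psi\vert\le C\eps$ and $\vert\psi^i\vert\le C\eps(\vert m\vert+r+\mu^{1/2})$. As $\int B^4=O(\mu)$ and $\int r^2B^4=O(\mu^2)$, the bound for $E$ follows. Finally, $\eps^{-1}W$ converges in $L^2$ to the nonzero map $\Gamma e_i+\beta$ associated with $x_0$, and $\eps^2$ is comparable to $\ell$.
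\end{proof}

\begin{Step}\label{St5}
Let $n\in\{4,5\}$, $V_i(x_0)=0$, and $\nabla V_i(x_0)=0$. Then $m_i(x_0)$ is well defined, and \eqref{Exp4bis} holds.
\end{Step}

\begin{proof}[Proof of Step \ref{St5}]
In this proof $\Gamma$, $R^0$ and $\beta$ are those associated with $x_0$. Since $h_{ii}^{x_0}=P_{x_0}=O(r^2)$, the $i$th component of $R^0$ is $O(r^{4-n})$, and so belongs to $L^3$. Also $\beta\in L^q\subset L^3$. Hence $\Delta_{g_{x_0}}\beta^i\in L^3$. As $3>n/2$, the function $\beta^i$ is continuous.

We have $\vert\eps^{-1}R\vert\le Cr^{2-n}$, which is bounded in $L^s$ for some $s>2n/(n+2)$. Moreover $\eps^{-1}R\to R^0$ pointwise away from $x_0$. So $\eps^{-1}R\to R^0$ in $L^{2n/(n+2)}$, and $\eps^{-1}\psi\to\beta$ strongly in $H_{1,p}^2(M)$. Since $B^{q-2}$ tends weakly to $0$ in $L^{n/2}$, we get $E=o(\eps^2)$.

In the same way, $\eps^{-2}P_xB^2=O(r^{6-2n})$ converges in $L^1$ to $h_{ii}^{x_0}\Gamma^2$. The linear term in \eqref{Taylor} contributes $o(\sigma)$ to \eqref{Fdual}, because $\nabla V_i(x)\to0$. Therefore
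$$F=V_i(x)\ell+\eps^2(J+o(1)),\qquad J=\langle R^0,\Gamma e_i+\beta\rangle.$$
To compute $J$, take $x=x_0$ and let $\mu\to0$:
$$J=\lim\eps^{-1}\langle R^0,W\rangle=-\lim\eps^{-1}\int_MB^{q-1}\beta^i=-(n-2)\omega_{n-1}m_i(x_0).$$
Since $\eps^{-2}\sigma\to\int_Mr^2\Gamma^2\in(0,\infty)$, this is \eqref{Exp4bis}.
\end{proof}

\begin{Step}\label{St6}
Let $n\ge6$, $V_i(x_0)=0$, and $\nabla V_i(x_0)=0$. Then \eqref{Exp4bis} holds with $\kappa=1/(2n)$.
\end{Step}

\begin{proof}[Proof of Step \ref{St6}]
Now $\eps^2=o(\sigma)$, and the probability measures $\sigma^{-1}r^2B^2dv_{g_x}$ concentrate at $x_0$. So $\int_M\Theta B=o(\sigma)$. Expanding $h^x_{ii}$ to second order and using \eqref{CNC}, we get
\begin{equation}\label{HighA}
\int_Mh^x_{ii}B^2=V_i(x)\ell-\frac{\sigma}{2n}\left(\Delta_gV_i(x_0)+\frac{c_n}6\vert\Weyl_g(x_0)\vert^2+o(1)\right).
\end{equation}
Let $b=h^{x_0}(x_0)e_i=\sum_{j\ne i}h_{ij}(x_0)e_j$. By \eqref{Hardy}, $\Vert R-Bb\Vert_*^2=o(\sigma)$.

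Let $\phi_\mu$ be the Newtonian potential of $U_\mu$, so that $\Delta\phi_\mu=U_\mu$ in $\R^n$. It is radial, with $0<\phi_\mu\le C\eps\rho^{4-n}$ and $\vert\nabla\phi_\mu\vert\le C\eps\rho^{3-n}$. The function $\Phi=\chi(r)\phi_\mu$ therefore satisfies $\Delta_{g_x}\Phi=B+O(\eps)$ and $0\le\Phi\le C\rho^2B$. By \eqref{Hardy} again, $\Vert L_x(\Phi b)-R\Vert_*^2=o(\sigma)$, and so $\Vert\psi+\Phi b\Vert^2=o(\sigma)$. The $i$th component of $b$ is zero. Hence
\begin{equation}\label{HighB}
E=o(\sigma),\qquad\langle R,\psi\rangle=-\vert b\vert^2\int_MB\Phi+o(\sigma).
\end{equation}

We claim that
\begin{equation}\label{HighC}
\frac1\sigma\int_MB\Phi\to\frac{4(n-3)}{n(n-2)(n-4)}.
\end{equation}
If $n=6$, then $\phi_1\sim\frac14\vert y\vert^2U_1$ at infinity. After rescaling, both $\int B\Phi$ and $\sigma$ diverge logarithmically, so the limit is $\frac14$, as claimed. If $n\ge7$, the limit is $\int U_1\phi_1/\int\vert y\vert^2U_1^2$. A direct computation gives
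$$\Delta\left((1+\vert y\vert^2)U_1\right)=(n-4)\left(nU_1+y\cdot\nabla U_1\right).$$
The quadratic form $\int u\,\Delta^{-1}u$ is multiplied by $s^{-n-2}$ when $u$ is replaced by $u(s\,\cdot)$. Differentiating at $s=1$, we get $\int\phi_1\,y\cdot\nabla U_1=-\frac{n+2}2\int U_1\phi_1$. We multiply the last displayed identity by $\phi_1$ and integrate, to find
$$\int_{\R^n}(1+\vert y\vert^2)U_1^2=\frac{(n-2)(n-4)}2\int_{\R^n}U_1\phi_1.$$
Euler's beta integral gives $\int U_1^2=\frac{n-6}n\int\vert y\vert^2U_1^2$, and \eqref{HighC} follows.

Inserting \eqref{HighA}--\eqref{HighC} in \eqref{Fdual}, we obtain $F=V_i(x)\ell-\frac1{2n}(m_i(x_0)+o(1))\sigma$, with $m_i$ as in \eqref{MassHigh}.
\end{proof}

Steps \ref{St1} to \ref{St6} prove Lemma \ref{Key}. This completes the proofs of Theorems \ref{Main} and \ref{Examples}.

\end{document}
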